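\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The free distributive lattice is not Sperner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_t$ be the number of downsets of size $t$ in the Boolean lattice $2^{[n]}$. These are the rank numbers of the free distributive lattice $FD(n)$. It is an old question whether $FD(n)$ has the Sperner property, that is, whether its largest antichain has size $\max_t r_t$.

We show that it does not, for every sufficiently large $n$. In fact, for all but an exponentially small proportion of the ranks $t$, levels $t-1$ and $t$ together contain an antichain larger than either of them. It follows that $FD(n)$ fails to be $k$-Sperner for all $k$ up to $(1-o(1))2^n$.

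We then study the rank sequence near its centre, and determine $\log r_t$ to second order. The second term involves Takagi's nowhere differentiable function. As a consequence the number of peaks of the sequence tends to infinity with $n$, for even as well as odd $n$.
\end{abstract}

\section{Introduction and statement of results}

A {\em downset} is a family of subsets of $[n]=\{1,\ldots,n\}$ that is closed under taking subsets. Ordered by inclusion, the downsets form the {\em free distributive lattice} $FD(n)$ on $n$ generators (with a top and a bottom adjoined). This lattice is graded by cardinality. For $0\leq t\leq 2^n$ we write
$$
R_t=\{D\in FD(n):|D|=t\} \qquad\mbox{and}\qquad r_t=|R_t|
$$
for its $t$th {\em level} and $t$th {\em rank number}. The map $D\mapsto\{[n]\setminus v: v\notin D\}$ reverses order and exchanges $R_t$ with $R_{2^n-t}$, so $r_t=r_{2^n-t}$.

A graded poset is {\em $k$-Sperner} if no union of $k$ antichains is larger than the union of $k$ largest levels, and {\em Sperner} if it is $1$-Sperner. It is {\em rank-unimodal} if its rank numbers weakly increase and then weakly decrease. There are two well-known positive results for lattices of downsets in a product of chains. Stanley \cite{Stanley} showed that for a product of two chains this lattice is rank-unimodal and $k$-Sperner for all $k$, and the same holds for three chains (see Proctor \cite{Proctor}). It has long been asked what happens with more chains, and in particular for the product $2^{[n]}$ of $n$ chains with two elements each. For background see \cite{Stanley,West,Quackenbush,McHard}.

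\begin{prob} \label{prob-main}
Is $FD(n)$ Sperner? Is it rank-unimodal?
\end{prob}

Much is known about the total size of $FD(n)$. Throughout we write $N=\binom{n}{\lfloor n/2\rfloor}$ and $\log=\log_2$. Kleitman and Markowsky \cite{KM} showed that $\log|FD(n)|=N(1+O(\log n/n))$, and Kahn \cite{Kahn} gave an entropy proof of this. Korshunov \cite{Korshunov} and Sapozhenko \cite{Sapozhenko} found $|FD(n)|$ asymptotically. Jenssen, Malekshahian and Park \cite{JMP} refined these asymptotics, and also counted downsets by their number of {\em maximal} members, a statistic different from the rank.

Less is known about Problem \ref{prob-main}. The rank sequences tabulated in \cite{OEIS} are described there as empirically unimodal, but recent Monte Carlo estimates of Chen, Feng, Wang, Chen and Zhang \cite{CFWCZ} indicate a dip at the centre for $n=9$. For large odd $n$ such a dip can be read off from Korshunov's description of a typical downset, which is built around one of the two middle layers, and we claim no novelty for it. That description does not decide unimodality for even $n$, and it does not decide the Sperner property for either parity. Indeed, the downsets responsible for the results below are very far from typical.

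\medskip

The first aim of this paper is to settle the Sperner question.

\begin{thm} \label{thm-antichain}
There is $c>0$ such that the following holds for all sufficiently large $n$. If
\begin{equation} \label{range}
2^{(1-c)n}\leq t\leq 2^n-2^{(1-c)n}
\end{equation}
then $R_{t-1}\cup R_t$ contains an antichain with more than $\max\{r_{t-1},r_t\}$ elements.
\end{thm}

Equivalently, neither of the two levels can be matched into the other along cover relations. Canfield \cite{Canfield} exhibited the same phenomenon in the partition lattice when he answered Rota's question about its Sperner property.

\begin{cor} \label{cor-sperner}
For all sufficiently large $n$, the lattice $FD(n)$ is not Sperner. Moreover, it is not $k$-Sperner for any $k$ with $1\leq k\leq 2^n-2^{(1-c)n+1}$.
\end{cor}

Since $FD(n)$ has $2^n+1$ levels, the range of $k$ is asymptotically best possible. We prove Theorem \ref{thm-antichain} and Corollary \ref{cor-sperner} in Section \ref{sec-sperner}.

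Our approach comes from Galvin's work \cite{Galvin} on the independent set sequence of the hypercube $Q_d$. He compares neighbouring terms of that sequence by viewing an independent set as a free choice from one partition class, disturbed by defects. After tilting by a suitable fugacity $\lambda$, a defect changes the count by a factor of about $\lambda^a(1+\lambda)^{-g}$, and a partition function bound controls the sum of these factors. We make the same comparison, but with the free choice taken from an antichain $W\subseteq 2^{[n]}$ that is deliberately placed slightly too low for the size $t$. There are then more downsets built on $W$ in level $t-1$ than in level $t$. The partition function bound shows that too few of them have enough defects to escape from $W$, so Hall's condition fails.

\medskip

We now turn to the rank numbers themselves. Write $\{y\}$ for the fractional part of $y$ and $\|y\|$ for the distance from $y$ to the nearest integer, and set
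$$
T(y)=\sum_{i\geq 0}2^{-i}\|2^iy\|, \qquad \Phi(y)=\{y\}(1-\{y\})+T(y).
$$
Here $T$ is {\em Takagi's function}, which is continuous and nowhere differentiable. Also set
$$
M=2^n\sqrt{\frac{2}{\pi n}}\left(1-\frac{1}{4n}\right),
$$
so that $M=N(1+O(1/n))$. (All asymptotic statements are as $n\rightarrow\infty$.)

\begin{thm} \label{thm-takagi}
Fix $K>0$. Uniformly over integers $t=2^{n-1}+xM$ with $|x|\leq K$,
$$
\log r_t=M\left(1-\frac{2}{n}\left(x^2+\Phi\left(x+\frac{n}{2}\right)\right)+o\left(\frac{1}{n}\right)\right).
$$
\end{thm}

For example, when $n$ is even the quantity $x^2+\Phi(x+n/2)$ takes the values $0$, $5/4$ and $1$ at $x=0$, $3/4$ and $1$, so the rank sequence is not unimodal. In fact there is a peak near every dyadic rational $x$.

\begin{cor} \label{cor-peaks}
Fix reals $x_1<x_2$ and an integer $q\geq 1$. There is $c'>0$ such that for all sufficiently large $n$ there are integers $t_0<t_1<\ldots<t_{2q}$ between $2^{n-1}+x_1M$ and $2^{n-1}+x_2M$ with
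$$
r_{t_i}\geq 2^{c'M/n}\max\{r_{t_{i-1}},r_{t_{i+1}}\} \qquad\mbox{for every odd $i$.}
$$
\end{cor}

We prove Theorem \ref{thm-takagi} and Corollary \ref{cor-peaks} in Section \ref{sec-takagi}. Takagi's function enters through the edge-isoperimetric inequality in the cube. Frankl, Matsumoto, Ruzsa and Tokushige \cite{FMRT} found it in a closely related place, as a limit of the Kruskal--Katona shadow function. We have not tried to find the least $n$ for which our results hold.

\section{Proofs of Theorem \ref{thm-antichain} and Corollary \ref{cor-sperner}} \label{sec-sperner}

\subsection{Preliminaries} \label{sec-stair}

Write $L_j$ for the family of $j$-subsets of $[n]$. For a family $A$ write $A_j=A\cap L_j$, and write $\partial A$ for the family of sets obtained by deleting one element from a member of $A$. We abbreviate $\partial(A_j)$ to $\partial A_j$ and $\partial\{v\}$ to $\partial v$. The {\em Johnson graph} on $L_j$ joins distinct $v,v'$ if $\partial v\cap\partial v'\neq\emptyset$. The binary entropy function is denoted by $H$.

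We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz}: if $A\subseteq L_j$ and $|A|=\binom{x}{j}$ with $x\geq j$ real, then
\begin{equation} \label{eq-KK}
|\partial A|\geq\binom{x}{j-1}, \qquad\mbox{and so}\qquad |A|\leq\frac{x-j+1}{j}\,|\partial A|.
\end{equation}
We also use the standard fact that a graph of maximum degree $\Delta$ has at most $(e\Delta)^a$ connected sets of $a$ vertices containing a given vertex.

Next we define a scale of antichains that interpolates between the layers $L_k$. Let $m=\lceil\log n\rceil$ and $J=[m]$. List the subsets $z$ of $J$ in increasing order of $\sum_{i\in z}2^{i-1}$, and let $P_i$ consist of the first $i$ of them. This is a downset in $2^J$. For $y=k+i2^{-m}\in[n/4,3n/4]$, with $k,i$ integers and $0\leq i<2^m$, set
$$
h_y(z)=k+\one_{\{z\in P_i\}}.
$$
Let $W_y^-$, $W_y$ and $W_y^+$ consist of the sets $v\subseteq[n]$ for which $|v|-h_y(v\cap J)$ is negative, zero and positive, respectively. This quantity is strictly increasing in $v$. Hence $W_y$ is an antichain, and $W_y^-\cup X$ is a downset for every $X\subseteq W_y$. We have
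\begin{equation} \label{eq-w}
|W_y|=\sum_{z\subseteq J}\binom{n-m}{h_y(z)-|z|}.
\end{equation}
Passing from $y$ to $y+2^{-m}$ raises $h_y$ by one at a single $z$. So for $\theta\in[0,1]$ it increases $|W_y^-|+\theta|W_y|$ by
\begin{equation} \label{eq-step}
(1-\theta)\binom{n-m}{k-|z|}+\theta\binom{n-m}{k+1-|z|}.
\end{equation}

\subsection{The total weight of defects}

A {\em $k$-cap} is a family $U$ of subsets of $[n]$, each of size greater than $k$, which contains every subset of size greater than $k$ of each of its members. Set $g(U)=|\partial U_{k+1}|$, and let $g_0=2^{0.506n}$. The next lemma plays the role of the partition function bound in \cite{Galvin}. Its proof uses a simple form of Sapozhenko's container method \cite{Sapozhenko}.

\begin{lemma} \label{lem-caps}
Let $k=n/2+o(n)$. For $n$ sufficiently large, every $k$-cap with $g(U)\leq g_0$ satisfies $|U|\leq g(U)$, and
$$
\sum_{U\ \mathrm{a}\ k\mbox{\scriptsize\rm -cap},\ g(U)\leq g_0}2^{-0.996g(U)}\leq\exp\left\{2^{0.503n}\right\}.
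$$
\end{lemma}

\noindent {\em Proof}: We have $1.3H(3/13)>1.013$, so $\binom{1.3(j-1)}{j-1}>g_0$ for all $j>k$. By (\ref{eq-KK}),
\begin{equation} \label{eq-expand}
|A|\leq 0.3|\partial A| \qquad\mbox{whenever $A\subseteq L_j$, $j>k$ and $|\partial A|\leq g_0$.}
\end{equation}
Applying this to the layers of $U$ in turn gives $|U|\leq(0.3+0.3^2+\ldots)g(U)\leq g(U)$.

We next claim that if $j>k$, $A\subseteq L_j$ and $|A|\leq g_0$, then
\begin{equation} \label{eq-extend}
\mbox{at most $1.3^{|A|}$ $j$-caps $U'$ satisfy $\partial U'_{j+1}\subseteq A$.}
\end{equation}
This is clear for $j=n$, and we use downward induction on $j$. The family $A^*=\{v\in L_{j+1}:\partial v\subseteq A\}$ has size at most $0.3|A|$ by (\ref{eq-expand}). Summing over the choices $A'\subseteq A^*$ for $U'_{j+1}$, we find that the number of $U'$ is at most
$$
\sum_{A'\subseteq A^*}1.3^{|A'|}\leq 2.3^{0.3|A|}\leq 1.3^{|A|}.
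$$

Call a $k$-cap $U$ {\em connected} if $A=U_{k+1}$ is non-empty and connected in the Johnson graph. We bound the number of connected caps with $g(U)=g$, where necessarily $g>k$.

\medskip

\noindent {\bf Case 1 - $g\leq n^3$}: Since $\binom{k+4}{k}>n^3$, (\ref{eq-KK}) gives $|A|\leq 4g/k$. By (\ref{eq-extend}) the number of caps is at most
$$
2^n\sum_{a\leq 4g/k}(1.3en^2)^a=2^{n+o(g)}.
$$

\noindent {\bf Case 2 - $n^3<g\leq g_0$}: Starting from $A'=\emptyset$, repeatedly add to $A'$ a set $v\in A$ with $|\partial v\setminus\partial A'|\geq\sqrt{n}$, for as long as there is one. At the end $|A'|\leq g/\sqrt{n}$, and $A$ is contained in
$$
S=\{v\in L_{k+1}:|\partial v\setminus\partial A'|<\sqrt{n}\}.
$$
Counting inclusions between $S$ and $\partial A'$ gives $(k+1-\sqrt{n})|S|\leq(n-k)g$, so $|S|\leq(1+o(1))g$.

Every member of $A$ is within distance $1$ of $A'$ in the Johnson graph. So $A'$ is connected in the third power of that graph, which has maximum degree at most $n^6$. There are therefore at most $2^{n+o(g)}$ choices for $A'$, and $A'$ determines $S$. Since $|A|\leq 0.3g$, there are then at most $2^{(H(0.3)+o(1))g}$ choices for $A\subseteq S$, and by (\ref{eq-extend}) at most $1.3^{0.3g}$ choices for the rest of $U$. As $H(0.3)+0.3\log 1.3<0.9949$, the number of caps is at most $2^{n+0.995g}$.

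\medskip

The sum of $2^{-0.996g(U)}$ over connected caps with $g(U)\leq g_0$ is thus at most
$$
\sum_{g>k}2^{n-(0.996-o(1))g}+\sum_{g>n^3}2^{n-0.001g}\leq 2^{0.503n}.
$$
Finally, consider any $k$-cap $U$. The components of $U_{k+1}$ have disjoint shadows, and the $(k+1)$-subsets of any member of $U$ all lie in one component. So $U$ is a disjoint union of connected caps, over which $g$ is additive. The lemma follows from $\prod(1+u_i)\leq\exp\{\sum u_i\}$. \qed

\subsection{Proof of Theorem \ref{thm-antichain}}

If the theorem failed for every $c>0$, then it would fail along a sequence of pairs $(n,t)$ with $n\rightarrow\infty$ and $\min\{t,2^n-t\}=2^{n-o(n)}$. So we assume that $t$ satisfies this condition. It is enough to find an antichain in $R_{t-1}\cup R_t$ larger than $r_t$. Indeed, applying this with $2^n-t+1$ in place of $t$ and dualizing gives one larger than $r_{t-1}$.

Take $\theta=1/2+n^{-1/2}$. The quantity $|W_y^-|+\theta|W_y|$ increases with $y$, from below $t$ to above $t$. Let $y$ be the last value for which it is at most $t$, and drop the subscript $y$. The assumption on $t$ forces $k=\lfloor y\rfloor=n/2+o(n)$. Consequently $w:=|W|$ satisfies $w\sim\binom{n}{k}=2^{n-o(n)}$, and the step (\ref{eq-step}) is $(1/2+o(1))^mw=n^{-1+o(1)}w$. Setting $b=t-|W^-|$, we have $b/w=1/2+(1+o(1))n^{-1/2}$, and so
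\begin{equation} \label{eq-lambda}
\lambda:=\frac{b}{w-b}=1+\frac{4+o(1)}{\sqrt{n}}.
\end{equation}

The {\em defects} of a downset $D$ are $U=D\cap W^+$ and $V=W^-\setminus D$. Let $\cF_u(s)$ be the set of $D\in R_u$ with $|U|+|V|\leq s$, and let $f_u(s)=|\cF_u(s)|$. Set $s_0=\lfloor 2^{0.505n}\rfloor$.

\begin{lemma} \label{lem-compare}
For $n$ sufficiently large and $0\leq s\leq s_0$,
\begin{equation} \label{eq-ratio}
f_{t-1}(s)\geq(1+n^{-1/2})f_t(s).
\end{equation}
Moreover $f_t(0)>0$ and
\begin{equation} \label{eq-total}
f_t(s_0)\leq\exp\left\{2^{0.504n}\right\}f_t(0).
\end{equation}
\end{lemma}

\noindent {\em Proof}: Fix a pair $(U,V)$ that occurs as the defects of some downset, with $|U|+|V|\leq s_0$. Let $G_U$ consist of the members of $W$ lying below some member of $U$, and $G_V$ of those lying above some member of $V$. These two families are disjoint. The downsets with defects $(U,V)$ are exactly the families
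$$
(W^-\setminus V)\cup X\cup U \qquad\mbox{with}\qquad G_U\subseteq X\subseteq W\setminus G_V.
$$
Put $g=|G_U|+|G_V|$ and $a=|G_U|+|U|-|V|$. Then the numbers of such downsets in $R_t$ and in $R_{t-1}$ are, respectively,
$$
\binom{w-g}{b-a} \qquad\mbox{and}\qquad \binom{w-g}{b-a-1}.
$$

If $u\in W$ lies below $v\in U$, then any $u'\subseteq v$ that covers $u$ is in $U$. Hence $G_U\subseteq\partial U$ and $|G_U|\leq n|U|$. Similarly $|G_V|\leq n|V|$. So $g\leq ns_0\leq g_0$ and $|a|\leq(n+1)s_0$. The ratio of the second binomial coefficient to the first is
$$
\frac{b-a}{w-b-g+a+1}=\lambda\left(1+O\left(\frac{ns_0}{w}\right)\right)\geq 1+n^{-1/2},
$$
by (\ref{eq-lambda}). Summing over $(U,V)$ gives (\ref{eq-ratio}).

For (\ref{eq-total}), note that $f_t(0)=\binom{w}{b}$, and that $\binom{w}{b}\lambda^b$ is the largest term in the expansion of $(1+\lambda)^w$. Therefore, as in \cite{Galvin},
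\begin{equation} \label{eq-tilt}
\binom{w-g}{b-a}\leq\frac{(1+\lambda)^{w-g}}{\lambda^{b-a}}\leq(w+1)f_t(0)\,\lambda^a(1+\lambda)^{-g}.
\end{equation}
For $z\subseteq J$ set
$$
U^z=\{v\setminus J:v\in U,\ v\cap J=z\}, \qquad V^z=\{[n]\setminus(v\cup J):v\in V,\ v\cap J=z\}.
$$
With $k_z=h(z)-|z|$, the family $U^z$ is a $k_z$-cap and $V^z$ is an $(n-m-k_z)$-cap. Both parameters are $n/2+o(n)$, uniformly in $z$. These $2^{m+1}$ caps determine $(U,V)$. Since different $z$ give disjoint parts of $W$,
$$
\sum_z g(U^z)\leq|G_U| \qquad\mbox{and}\qquad \sum_z g(V^z)\leq|G_V|.
$$
Lemma \ref{lem-caps} now gives $|U|\leq|G_U|$, so $a\leq 2g$. As $1<\lambda=1+o(1)$,
$$
\lambda^a(1+\lambda)^{-g}\leq\left(\frac{\lambda^2}{2}\right)^g\leq\prod_{z\subseteq J}2^{-0.996g(U^z)}\,2^{-0.996g(V^z)}.
$$
Summing (\ref{eq-tilt}) over $(U,V)$ and applying Lemma \ref{lem-caps} to each factor, we get
$$
f_t(s_0)\leq(w+1)f_t(0)\exp\left\{2^{m+1}2^{0.503n}\right\},
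$$
which implies (\ref{eq-total}). \qed

\medskip

Since $(1+n^{-1/2})^{s_0}>\exp\{2^{0.504n}\}$, it follows from (\ref{eq-total}) that some $s<s_0$ satisfies $f_t(s+1)<(1+n^{-1/2})f_t(s)$. By (\ref{eq-ratio}),
$$
f_t(s+1)<f_{t-1}(s).
$$
Adding one set to a downset changes $|U|+|V|$ by at most one. So every member of $R_t$ that contains a member of $\cF_{t-1}(s)$ lies in $\cF_t(s+1)$. Thus
$$
\cF_{t-1}(s)\cup\left(R_t\setminus\cF_t(s+1)\right)
$$
is an antichain with more than $r_t$ elements. \qed

\subsection{Proof of Corollary \ref{cor-sperner}}

Let $I$ be the set of integers $t$ satisfying (\ref{range}), and let $I'=I\cup\{\min I-1\}$, so that $|I'|>k$. For $t\notin I$ and $n$ large,
$$
r_t\leq\binom{2^n}{t}\leq 2^{n2^{(1-c)n}}<\frac{2^N}{2^n+1}\leq\max_u r_u.
$$
So the set of ranks of any $k$ largest levels meets $I'$ but does not contain it. Hence for some $t\in I$ exactly one of $R_{t-1}$, $R_t$ is among these levels. Replacing it by the antichain from Theorem \ref{thm-antichain} gives a larger union of $k$ antichains. \qed

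\section{Proofs of Theorem \ref{thm-takagi} and Corollary \ref{cor-peaks}} \label{sec-takagi}

\subsection{Preliminaries}

The function $T$ is even, $1$-periodic and subadditive, because $\|\cdot\|$ is. Its $i$th term is at most $\min\{\|y\|,2^{-i-1}\}$, so $T(y)\leq 3\|y\|^{1/2}$ and
\begin{equation} \label{eq-holder}
|T(y)-T(y')|\leq 3|y-y'|^{1/2}.
\end{equation}

Let $J\subseteq[n]$ have size $m$, and let $z$ be a uniformly random subset of $J$. For $f:2^J\rightarrow\mathbb{R}$ set
$$
\cI(f)=2^{-m}\sum|f(z')-f(z'')|,
$$
where the sum runs over the edges $z'\subset z''$ of the cube $2^J$. Over the same edges,
\begin{equation} \label{eq-signed}
\E\left[f(z)(m-2|z|)\right]=2^{-m}\sum\left(f(z')-f(z'')\right).
\end{equation}
The initial segment $P_i$ of Section \ref{sec-stair} has $2^j\|i/2^j\|$ boundary edges in direction $j$, so
\begin{equation} \label{eq-segment}
\cI(\one_{P_i})=T(i2^{-m}).
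\end{equation}
The edge-isoperimetric inequality \cite{Harper,Hart} says that $P_i$ has the fewest boundary edges among all families of its size. We need a version for functions that are nearly Boolean.

\begin{lemma} \label{lem-iso}
If $f:2^J\rightarrow[0,1]$ satisfies $\E\min\{f,1-f\}\leq\delta$, then $\cI(f)\geq T(\E f)-3\sqrt{2\delta}$.
\end{lemma}

\noindent {\em Proof}: We have $\cI(f)=\int_0^1\cI(\one_{\{f>s\}})\,ds\geq\int_0^1T(\Pr(f>s))\,ds$. Also
$$
\int_0^1|\Pr(f>s)-\E f|\,ds\leq\E\int_0^1|\one_{\{f>s\}}-f|\,ds=\E[2f(1-f)]\leq 2\delta.
$$
Now apply (\ref{eq-holder}) and the Cauchy--Schwarz inequality. \qed

\medskip

For $m=O(\log n)$ and $j=n/2+O(\log n)$, Stirling's formula gives
\begin{equation} \label{eq-stirling}
2^m\binom{n-m}{j}=M\left(1+\frac{m}{2n}-\frac{2}{n}\left(j-\frac{n-m}{2}\right)^2+O\left(\frac{\log^4n}{n^2}\right)\right).
\end{equation}
Let $h$ be an integer random variable, possibly dependent on $z$, with $|h-n/2|=O(\log n)$. Since $\E(m-2|z|)=0$ and $\E(m-2|z|)^2=m$, we obtain
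\begin{equation} \label{eq-energy}
2^m\E\binom{n-m}{h-|z|}=M\left(1-\frac{2}{n}\left(\E\left(h-\frac{n}{2}\right)^2+\E\left[h(m-2|z|)\right]\right)+o\left(\frac{1}{n}\right)\right).
\end{equation}
If $\E h=y$, then since $h$ is an integer,
\begin{equation} \label{eq-variance}
\E(h-n/2)^2\geq(y-n/2)^2+\{y\}(1-\{y\}),
\end{equation}
with equality when $h$ is supported on two consecutive integers. We also note that for integers $k=n/2+O(1)$,
\begin{equation} \label{eq-partial}
\sum_{j\leq k}\binom{n}{j}=2^{n-1}+\left(k-\frac{n}{2}+\frac{1}{2}+o(1)\right)M.
\end{equation}

We will use Wimmer's analogue for a layer of Friedgut's junta theorem \cite{Wimmer}; see also Filmus \cite{Filmus}.

\begin{thm} \label{thm-junta}
For all $C,\delta>0$ there is $m_0$ with the following property. Let $n/3\leq j\leq 2n/3$ and $S\subseteq L_j$, and suppose that at most a proportion $C/n$ of the edges of the Johnson graph have exactly one end in $S$. Then there are $J\subseteq[n]$ with $|J|\leq m_0$ and $S'\subseteq L_j$ with $|S\triangle S'|\leq\delta|L_j|$ such that whether $v\in S'$ depends only on $v\cap J$.
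\end{thm}

The last tool is a refinement of Kahn's entropy bound \cite{Kahn}. The extra saving comes from first revealing a sparse random sample, a device familiar from Sapozhenko's method (see \cite{KahnPark} for another combination of that method with entropy). We write $\bH$ for Shannon entropy. In a bipartite graph with classes $X$ and $Y$, we write $\Gamma(S)$ for the neighbourhood of $S\subseteq Y$ and $d_S(u)$ for the number of neighbours of $u\in X$ in $S$. When every vertex of $X$ has degree $d$, we set
$$
\eta(S)=\frac{1}{|X|}\sum_{u\in X}\frac{d_S(u)}{d}\left(1-\frac{d_S(u)}{d}\right).
$$

\begin{lemma} \label{lem-entropy}
Suppose that all vertices of $X$ have degree $d\geq 1$ and all vertices of $Y$ have equal degree. Let $A,C,S$ be random sets with $S\subseteq Y$ and $\Gamma(S)\subseteq A\subseteq C\subseteq X$. Suppose that $|C|=\beta|X|$ and $|S|=\beta'|Y|$ for constants $\beta,\beta'$. Then
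$$
\bH(A\mid C)\leq\left(\beta-\beta'-\frac{\E\eta(S)}{2}\right)|X|+\frac{2|Y|}{d}H(\beta').
$$
\end{lemma}

\noindent {\em Proof}: Let $Z\subseteq Y$ contain each vertex with probability $1/d$, independently of everything else, and let $\Omega=(C,Z,S\cap Z)$. By concavity $\sum_{v\in Y}\bH(\one_{\{v\in S\}})\leq|Y|H(\beta')$. Hence
$$
\bH(A\mid C)\leq\bH(S\cap Z\mid Z)+\bH(A\mid\Omega)\leq\frac{|Y|}{d}H(\beta')+\bH(A\mid\Omega).
$$
The sets $\Gamma(v)$ cover each vertex of $X$ exactly $d$ times, so Shearer's inequality \cite{CGFS} gives
$$
d\,\bH(A\mid\Omega)\leq\sum_{v\in Y}\bH(A\cap\Gamma(v)\mid\Omega)\leq|Y|H(\beta')+\sum_{v\in Y}\bH\left(A\cap\Gamma(v)\mid\Omega,\one_{\{v\in S\}}\right).
$$
If $v\in S$ then $A\cap\Gamma(v)=\Gamma(v)$. In any case, given $\Omega$, only the vertices of $C\setminus\Gamma(S\cap Z)$ are undecided. So the last sum is at most the expected number of edges between $C\setminus\Gamma(S\cap Z)$ and $Y\setminus S$.

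There are exactly $d(\beta-\beta')|X|$ edges between $C$ and $Y\setminus S$. Given $S$, a vertex $u$ lies in $\Gamma(S\cap Z)$ with probability $1-(1-1/d)^{d_S(u)}\geq d_S(u)/(2d)$, and it has $d-d_S(u)$ neighbours in $Y\setminus S$. So in expectation at least $d|X|\E\eta(S)/2$ of these edges meet $\Gamma(S\cap Z)$. The lemma follows. \qed

\subsection{Proof of Theorem \ref{thm-takagi}}

It is enough to prove the estimate along an arbitrary sequence $t=2^{n-1}+xM$ with $|x|\leq K$.

\subsubsection{The lower bound on $r_t$}

We use the antichains $W_y$, with $m=\lceil\log n\rceil$. Let $\tau(y)=|W_y^-|+|W_y|/2$. For $|y-n/2|\leq K+1$, the step (\ref{eq-step}) is $(1+o(1))2^{-m}M$ by (\ref{eq-stirling}). With (\ref{eq-partial}) this gives $\tau(y)=2^{n-1}+(y-n/2+o(1))M$. So there is $y=x+n/2+o(1)$ with $|t-\tau(y)|=O(M/n)$. Counting only the downsets $W_y^-\cup X$ with $X\subseteq W_y$, we get
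$$
\log r_t\geq\log\binom{|W_y|}{t-|W_y^-|}\geq|W_y|-O(M/n^2).
$$
The function $h_y$ is non-increasing and has mean $y$. By (\ref{eq-signed}) and (\ref{eq-segment}), $\E[h_y(z)(m-2|z|)]=T(y)$. Now (\ref{eq-w}), (\ref{eq-energy}) and the equality case of (\ref{eq-variance}) give
$$
|W_y|=M\left(1-\frac{2}{n}\left((y-n/2)^2+\Phi(y)\right)+o\left(\frac{1}{n}\right)\right).
$$
The lower bound follows, since $\Phi$ is uniformly continuous.

\subsubsection{The upper bound on $r_t$}

Here the constants in $O(\cdot)$ depend only on $K$, while terms $o(\cdot)$ may depend on all fixed parameters. For a downset $D$ set
$$
B=B(D)=\{v\subseteq[n]:\partial v\subseteq D\}.
$$
Then $B$ is a downset with $\partial B\subseteq D\subseteq B$, and $B_j$ is determined by $D_{j-1}$. Let $\beta_j=|B_j|/\binom{n}{j}$, and for $1\leq j\leq n$ let $\eta_j=\eta(B_j)$, computed in the inclusion graph between $X=L_{j-1}$ and $Y=L_j$.

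More generally, let $J\subseteq[n]$ have fixed size $m$. For $z\subseteq J$ let $L_{j,z}=\{v\in L_j:v\cap J=z\}$, and let $\beta_j(z)$ be the density of $B$ in $L_{j,z}$. We set $\beta_j(z)=1$ for $j<|z|$ and $\beta_j(z)=0$ for $j>n-m+|z|$. We will use the local LYM inequality: within a subcube, the shadow of a family in one layer has density at least that of the family. It shows that $\beta_j(z)$ is non-increasing in $j$. So we may define a pair $(z,\xi)$, with $z$ uniform and $\xi$ an integer, by $\Pr(\xi\geq j\mid z)=\beta_j(z)$. Finally, put
$$
\kappa=\sum_{j,z}|L_{j,z}|H(\beta_j(z)).
$$

\begin{lemma} \label{lem-family}
If all the numbers $\beta_j(z)$ are constant on a non-empty family $\cD$ of downsets, then
\begin{equation} \label{eq-family}
\log|\cD|\leq 2^m\E\binom{n-m}{\xi-|z|}+\frac{8\kappa}{n}+o\left(\frac{N}{n}\right).
\end{equation}
If $J=\emptyset$ and the $\eta_j$ are also constant on $\cD$, then $\frac{1}{2}\sum_j\binom{n}{j-1}\eta_j$ may be subtracted from the right-hand side.
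\end{lemma}

\noindent {\em Proof}: For $D$ uniform in $\cD$, exposing the layers from the bottom up gives
$$
\log|\cD|\leq\sum_j\bH(D_j\mid B_j)\leq\sum_{j,z}\bH(D\cap L_{j,z}\mid B\cap L_{j,z}).
$$
Apply Lemma \ref{lem-entropy} with $X=L_{j,z}$, $Y=L_{j+1,z}$, $A=D\cap X$, $C=B\cap X$ and $S=B\cap Y$. For the top layer of each subcube use instead the trivial bound $\bH(A\mid C)\leq|C|$. The main terms sum to
$$
\sum_{j,z}|L_{j,z}|(\beta_j(z)-\beta_{j+1}(z))=2^m\E\binom{n-m}{\xi-|z|}.
$$
For $j\leq 2n/3$ we have $d\geq n/4$, and the layers with $j>2n/3$ contain only $o(N/n)$ sets in all. This gives the stated error terms. \qed

\medskip

Let $\cD$ be a largest subfamily of $R_t$ on which $|\partial B|$ and all the $\beta_j$ and $\eta_j$ are constant. These parameters take $2^{O(n^2)}$ values jointly, so by the lower bound already proved,
\begin{equation} \label{eq-large}
\log|\cD|\geq\log r_t-O(n^2)\geq N(1-O(1/n)).
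\end{equation}
The argument now has four steps.

\medskip

\noindent {\bf Step 1 - $B$ has bounded height and small boundary}: Take $J=\emptyset$, and set
$$
\mu_j=\min\{(j-n/2)^2,n\} \qquad\mbox{and}\qquad \nu=\E\mu_\xi.
$$
Comparing consecutive binomial coefficients gives
$$
\binom{n}{j}\leq N\exp\left\{-\frac{(j-n/2)^2-1/4}{n}\right\}, \qquad\mbox{and so}\qquad \binom{n}{j}\leq N\left(1-\frac{\mu_j-1}{2n}\right).
$$
Let $\gamma_j=\beta_j$ for $j>n/2$ and $\gamma_j=1-\beta_j$ otherwise. For $j\neq n/2$, Markov's inequality gives
$$
\gamma_j\leq\nu/\mu_j\leq\nu\left((j-n/2)^{-2}+n^{-1}\right).
$$
Since $H(\gamma)+\gamma=O(\gamma^{2/3})$ and $2^n=O(N\sqrt{n})$, for every $\ell\geq 1$ we have
\begin{equation} \label{eq-tail}
\sum_{|j-n/2|>\ell}\binom{n}{j}\left(H(\beta_j)+\gamma_j\right)=O\left(\nu^{2/3}\left(\ell^{-1/3}+n^{-1/6}\right)N\right).
\end{equation}
In particular $\kappa=O((1+\nu^{2/3})N)$. Lemma \ref{lem-family} and (\ref{eq-large}) now give
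$$
\nu+\frac{n}{N}\sum_j\binom{n}{j-1}\eta_j=O(1+\nu^{2/3}).
$$
Hence $\nu=O(1)$, and $\eta_j=O(1/n)$ whenever $j-n/2$ is bounded.

\medskip

\noindent {\bf Step 2 - $B$ is nearly determined by a few coordinates}: Fix $\eps\in(0,1/2)$. Choose an integer $\ell\geq 1$ so that the left-hand side of (\ref{eq-tail}) is at most $\eps N$ for large $n$. Call $j$ {\em central} if $|j-n/2|\leq\ell$, and set $\delta=(\eps/(2\ell+1))^2$.

With $d=n-j+1$, the proportion of edges of the Johnson graph with exactly one end in $B_j$ is $2\eta_jd/(d-1)$. For central $j$ this is $O(1/n)$. Apply Theorem \ref{thm-junta}, with $\delta/2$ in place of $\delta$, to each central layer. Take the union of the resulting coordinate sets, enlarging it if necessary. We obtain $m\geq 1$, independent of $n$ and $D$, such that each $D\in\cD$ has a set $J$ of size $m$ with
\begin{equation} \label{eq-boolean}
\E\min\{\beta_j(z),1-\beta_j(z)\}\leq\delta \qquad\mbox{for all central $j$.}
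\end{equation}
Here we use the fact that $|L_{j,z}|\sim 2^{-m}N$ whenever $j-n/2$ is bounded.

Apply concavity of $H$ in each layer. For the non-central layers use the choice of $\ell$, and for the central layers use (\ref{eq-boolean}) and $H(\delta)\leq 2\sqrt{\delta}$. We find that this $J$ satisfies
\begin{equation} \label{eq-kappa}
\kappa=O(\eps N).
\end{equation}
Partition $\cD$ according to $J$ and all the numbers $\beta_j(z)$. There are $2^{o(n^3)}$ classes. Let $\cD'$ be a largest one, so that $\log|\cD'|=\log r_t-o(N/n)$.

\medskip

\noindent {\bf Step 3 - The size and monotonicity of $B$}: On each class, $B$ takes at most $2^\kappa$ values. So on $\cD$ it takes at most $2^{O(\eps N)}$ values. Since $\cD$ does not depend on $\eps$, it takes only $2^{o(N)}$ values. Put $q=|B\setminus\partial B|$. From $\partial B\subseteq D\subseteq B$ we get
\begin{equation} \label{eq-between}
|\cD|\leq 2^{o(N)}\binom{q}{|B|-t}.
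\end{equation}
The numbers $e_j=|\partial B_j|-\beta_j\binom{n}{j-1}$ are non-negative by the local LYM inequality. With $\beta_{n+1}=0$ we have
$$
q=\sum_{j=0}^n\binom{n}{j}(\beta_j-\beta_{j+1})-\sum_{j=1}^ne_j\leq N-\sum_{j=1}^ne_j.
$$
Comparing (\ref{eq-between}) with (\ref{eq-large}) shows that $q\sim N$, and therefore that
\begin{equation} \label{eq-size}
|B|=t+(1/2+o(1))M \qquad\mbox{and}\qquad \sum_je_j=o(N).
\end{equation}

Now work in $\cD'$, and let $j-n/2$ be bounded. In every $L_{j-1,z}$ the family $\partial B_j$ has density at least $\beta_j(z)$. For $i\in J\setminus z$ this density is also at least $\beta_j(z\cup\{i\})$, since deleting $i$ is a bijection from $L_{j,z\cup\{i\}}$ to $L_{j-1,z}$. Use the second bound for one $z$ and the first bound for all the others. This gives
$$
e_j\geq 2^{-m}N\left(\beta_j(z\cup\{i\})-\beta_j(z)\right)-o(N),
$$
so by (\ref{eq-size}),
\begin{equation} \label{eq-monotone}
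\beta_j(z\cup\{i\})\leq\beta_j(z)+o(1).
\end{equation}

\medskip

\noindent {\bf Step 4 - Applying the isoperimetric inequality}: Let $(z,\xi)$ be the pair associated with $\cD'$. Set $j_0=\lfloor n/2\rfloor-\ell-m$ and $j_1=\lceil n/2\rceil+\ell+m$, and let $h$ be the point of $[j_0,j_1]$ nearest to $\xi$. Replacing $\xi$ by $h$ cannot decrease $\binom{n-m}{\xi-|z|}$. So (\ref{eq-family}), (\ref{eq-kappa}) and (\ref{eq-energy}) give
\begin{equation} \label{eq-upper}
\log r_t\leq M\left(1-\frac{2}{n}\left(\E(h-n/2)^2+\E[h(m-2|z|)]-O(\eps)\right)\right).
\end{equation}

We have $\E(h\mid z)=j_0+\sum_{j_0<j\leq j_1}\beta_j(z)$, and $\E\beta_j(z)=\beta_j+o(1)$ for these $j$. Put $y=\E h$. By (\ref{eq-partial}) and the choice of $\ell$,
$$
|B|=\sum_{j\leq j_0}\binom{n}{j}+\sum_{j_0<j\leq j_1}\beta_j\binom{n}{j}+O(\eps N)=2^{n-1}+\left(y-\frac{n}{2}+\frac{1}{2}+O(\eps)\right)M.
$$
Comparing with (\ref{eq-size}), we find that
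\begin{equation} \label{eq-y}
y=x+n/2+O(\eps).
\end{equation}
The choice of $\ell$ also shows that $y':=\sum_{j\ \mathrm{central}}\E\beta_j(z)$ differs from $y$ by an integer plus $O(\eps)$.

By (\ref{eq-signed}) and (\ref{eq-monotone}), each $j$ with $j_0<j\leq j_1$ satisfies
$$
\E[\beta_j(z)(m-2|z|)]=\cI(\beta_j(\cdot))-o(1).
$$
Discard the non-central $j$, and apply Lemma \ref{lem-iso} and (\ref{eq-boolean}) to the central ones. Using the subadditivity of $T$ and then (\ref{eq-holder}), we obtain
$$
\E[h(m-2|z|)]\geq\sum_{j\ \mathrm{central}}T(\E\beta_j(z))-O(\eps)\geq T(y')-O(\eps)\geq T(y)-O(\sqrt{\eps}).
$$
Insert this and (\ref{eq-variance}) into (\ref{eq-upper}), and use (\ref{eq-y}). For all large $n$ we get
$$
\log r_t\leq M\left(1-\frac{2}{n}\left(x^2+\Phi(x+n/2)-O(\sqrt{\eps})\right)\right).
$$
Since $\eps$ was arbitrary, the proof of Theorem \ref{thm-takagi} is complete. \qed

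\subsection{Proof of Corollary \ref{cor-peaks}}

The function $\Psi(x)=x^2+\Phi(x+n/2)$ depends on $n$ only through its parity, so we may fix the parity. If $2^py$ is an integer and $0<|u|<2^{-p-1}$, then
$$
T(y+u)-T(y)\geq-p|u|+\sum_{i\geq p}2^{-i}\|2^iu\|\geq|u|\left(\log\frac{1}{|u|}-2p-1\right).
$$
The other terms of $\Psi$ are locally Lipschitz, so $\Psi$ has a strict local minimum at every dyadic rational. We may therefore choose $u_0<u_1<\ldots<u_{2q}$ in $(x_1,x_2)$ with $\Psi(u_i)<\min\{\Psi(u_{i-1}),\Psi(u_{i+1})\}$ for every odd $i$. Now apply Theorem \ref{thm-takagi} with $t_i=\lfloor 2^{n-1}+u_iM\rfloor$. \qed

\end{document}
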